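\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\obj}{\operatorname{obj}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}

\title{A $1.65$-Approximation for Pseudometric-Weighted Correlation Clustering
via Star Charging and Metric Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{pseudometric-weighted correlation clustering}, each pair of vertices
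carries a sign and a disagreement weight, and the weights obey the triangle
inequality. We give a randomized polynomial-time $1.65$-approximation. This
improves the factor $2+\eps$ of Fan, Lee, and Lee, including in the special
cases of complete bipartite and complete $k$-partite graphs.

Our first ingredient rounds any solution of the cluster LP at factor $1.648$.
It runs a truncated cluster-based rounding and then a pivot rule that ignores
the signs, and its analysis can be checked by hand. Our second ingredient
solves the cluster LP within a factor $1+\eps$ of its \emph{fractional}
optimum, in deterministic time $2^{\poly(1/\eps)}$ times a fixed polynomial.
The earlier solver for these weights is randomized, takes time
$n^{\poly(1/\eps)}$, and is measured against the integral optimum.
\end{abstract}

\section{Introduction}

In correlation clustering~\cite{BBC}, the pairs of an $n$-vertex set $V$ are
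divided into positive pairs $E^+$ and negative pairs $E^-$. A partition of $V$
disagrees with the positive pairs that it separates and with the negative pairs
that it joins. Given weights $w_{uv}\ge0$, the task is to minimize the total
weight of the disagreements. We denote the minimum by $\OPT$.

This paper concerns the case where $w$ is a pseudometric. Unit weights give
the classical problem on complete graphs. Weight $0$ inside the parts of a
partition and weight $1$ across them give the complete $k$-partite problem, for
which the standard LP has integrality gap $3$~\cite{CMSY}. For general
pseudometrics, a constant factor is due to Charikar and Gao~\cite{CG}. Fan,
Lee, and Lee lowered it first to $10/3$~\cite{FLL25} and then to
$2+\eps$~\cite{FLL26}. The latter result constructs a solution of the
\emph{cluster LP}~\cite{Cao} of value at most $(1+\eps)\OPT$ and rounds it at
factor $2$. Its authors remark, without giving a constant, that combining it
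with a pivot algorithm goes below $2$. They also raise two directions: rounding
that exploits the metric, and a construction that avoids a high-order
relaxation. We pursue both.

\subsection{Our results}

Let $\LP\le\OPT$ be the optimal value of the cluster LP, and let $\ell$ be the
encoding length of the instance.

\begin{theorem}[Main approximation theorem]\label{thm:main}
For every $\eps\in(0,1]$, a randomized algorithm with running time
$2^{\poly(1/\eps)}\ell^{O(1)}$ finds, with high probability, a clustering of
cost at most $(1.648+\eps)\LP$. In particular, pseudometric-weighted
correlation clustering has a randomized polynomial-time $1.65$-approximation.
\end{theorem}

It combines the following two results.

\begin{theorem}[Rounding with pseudometric weights]\label{thm:round}
Given an explicit feasible solution $z$ of the cluster LP,
Algorithm~\ref{alg:round} returns, in expected polynomial time, a clustering of
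expected cost at most $1.648\obj(z)$.
\end{theorem}

\begin{theorem}[Approximating the fractional optimum]\label{thm:lp}
For every $\eps\in(0,1]$, a deterministic algorithm with running time
$2^{\poly(1/\eps)}\ell^{O(1)}$ finds an explicit feasible solution $z$ of the
cluster LP with $\obj(z)\le(1+\eps)\LP$.
\end{theorem}

For unit weights the integrality gap of the cluster LP is exactly
$4/3$~\cite{Cao,AK}. For pseudometric weights it therefore lies in
$[4/3,1.648]$. We do not determine it. We do show that the type of analysis
used here cannot go below $3/2$, even on bipartite instances
(Section~\ref{sec:limit}).

\subsection{The unweighted approach and the weighted obstacles}

\paragraph{The unweighted algorithms.}
Cao et al.~\cite{Cao} round the cluster LP in two ways and keep the better
result. \emph{Cluster-based rounding}, modeled on~\cite{KT}, repeatedly samples
a set from the LP solution. It loses a factor close to $2$ only on positive
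pairs of small LP distance. \emph{Pivot rounding}, which originates
in~\cite{ACN}, grows a cluster around a uniformly random vertex and is cheap on
those pairs. It is analyzed by giving each pair a budget, which is released
when the first endpoint is clustered. Azizeddin and Kipouridis~\cite{AK} run the
two procedures in succession and stop the first after a Poisson number of steps.
We adopt this device from their work.

To solve the LP, Garc\'{\i}a-Soriano and Schohn~\cite{GS} approximately separate
its dual. They enclose a violated set in a universe of comparable size and
apply dense optimization there.

\paragraph{Two obstacles.}
The first obstacle concerns the pivot rule. A pair of weight zero has no budget
and a meaningless sign, yet the pivot must decide whether its endpoints stay
together. In a bipartite instance, a path of three positive pairs of LP length
$1/3$ can join the ends of a negative pair of length $1$ while both remaining
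pairs have weight zero. Moreover, the sums of variances used in~\cite{GS,AK}
need not stay nonnegative once their terms are reweighted by a general metric.

The second obstacle concerns separation. The localization in~\cite{GS} measures
a universe by its cardinality. With unbounded weight ratios, cardinality does
not control the error of the dense optimization step.

\subsection{Technical overview}

\paragraph{Charging to stars.}
The weights on a triangle are a nonnegative combination of $(1,1,0)$ and its
permutations, a fact also used in~\cite{FLL25}. It thus suffices to balance cost
and budget on each \emph{star}, meaning two pairs with a common endpoint. The
path above leads us to give a positive pair of length $1/3$ a budget of $1$,
and budgets must stay nonnegative near length $0$. The constant $1.648$ is,
after rounding up, the smallest for which the Poisson phase can provide both.

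\paragraph{A pivot rule with two branches.}
A large ball around the pivot keeps short pairs together, but may contain
negative pairs that have no budget. A ball of radius $1/3$, extended by members
of a sampled LP set, avoids such pairs but cuts more short ones. We choose at
random between the two. Convexity of the budget reduces all positive stars to
one inequality in one variable.

\paragraph{Metric localization.}
Distances from a typical vertex of a minimal violated set $S$ define a measure
$\mu$ with $w_{uv}\le\Lambda\mu_u\mu_v$ for all pairs, where $\Lambda$ is
comparable to the weight inside $S$. This is in the spirit of the reduction
from metric to dense instances in~\cite{dlVK}. We run the threshold closure
of~\cite{GS} with respect to $\mu$. It yields $U\supseteq S$ whose
\emph{excess} $\mu(U\setminus S)$ is at most $\poly(1/\eps)\cost(S)/\Lambda$. We
then search for $U\setminus S$ by enumerating a low-dimensional eigenspace, a
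standard technique (see~\cite{FK,Kolla}). The error is proportional to the
excess, so nearly perfect clusters need no separate treatment.

\paragraph{Relation to other cluster-LP results.}
For unit weights, the factors $1.3865+\eps$~\cite{GS} and
$4/3-10^{-63}$~\cite{AK} are smaller than ours. Both proofs are
computer-assisted. Pivot rules that accept all near vertices and consult an LP
set for the others appear in~\cite{Cao,GS,AK}. The separation algorithm
of~\cite{GS} also handles weights from a fixed positive range.
Lemma~\ref{lem:witness} parallels the structural lemmas of~\cite{GS,FLL26}. We
use no preclustering and no Sherali--Adams relaxation.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:round} proves
Theorem~\ref{thm:round}. Section~\ref{sec:lp} proves Theorems~\ref{thm:lp}
and~\ref{thm:main}. Section~\ref{sec:limit} gives the example behind the
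barrier at $3/2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pseudometric weights}

Throughout, $w$ is rational, symmetric and nonnegative, with $w_{uu}=0$ and
$w_{uv}\le w_{ua}+w_{av}$. For $A,B\subseteq V$, let
$w(A,B)=\sum_{a\in A,b\in B}w_{ab}$, a sum over ordered pairs. Its restrictions
to positive and to negative pairs are $w^+(A,B)$ and $w^-(A,B)$. Put
$\sigma=w^+-w^-$ and $d(v)=w^+(v,V)$. For a vector $q$ indexed by vertices,
$q(A)=\sum_{v\in A}q_v$. Finally, $t_+=\max\{t,0\}$.

The next two inequalities appear in~\cite{FLL26}.

\begin{proposition}[Metric inequalities for sets]\label{prop:sets}
For $S\subseteq V$ and $v\in V$, we have $w(S,S)\le2|S|\,w(v,S)$. If
$S=A\uplus B$ with $A,B\ne\emptyset$, then $\min\{w(A,S),w(B,S)\}\le3w(A,B)$.
\end{proposition}
\begin{proof}
For the first, sum $w_{ab}\le w_{av}+w_{vb}$ over $a,b\in S$. For the second,
assume $|A|\le|B|$. Apply the first inequality to $A$ and average over $v\in B$
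to get $w(A,A)\le2w(A,B)$.
\end{proof}

\subsection{Cluster LP}

The cost of a set $S\subseteq V$ is
\[
 \cost(S)=\tfrac12w^+(S,V\setminus S)+\tfrac12w^-(S,S)
         =\tfrac12d(S)-\tfrac12\sigma(S,S).
\]
The cluster LP and its dual, with $S$ ranging over nonempty sets, are
\begin{align*}
 \LP&=\min\Big\{\sum_S\cost(S)z_S:\ z\ge0,\ \sum_{S\ni v}z_S=1\text{ for all }v\Big\}\\
    &=\max\big\{q(V):\ q(S)\le\cost(S)\text{ for all }S\big\}.
\end{align*}
For feasible $z$, the \emph{length} of $uv$ is
$x_{uv}=1-\sum_{S\supseteq\{u,v\}}z_S$, so that $x_{uu}=0$. The primal objective
equals
\[
 \obj(z)=\sum_{uv\in E^+}w_{uv}x_{uv}+\sum_{uv\in E^-}w_{uv}(1-x_{uv}).
\]
The sets that contain $c$ but miss $a$ have mass $x_{ca}$. A union bound
therefore gives
\begin{equation}\label{eq:triple}
 1-x_{ab}\ \ge\sum_{S\supseteq\{a,b,c\}}z_S\ \ge\ 1-x_{ca}-x_{cb}.
\end{equation}
In particular, $x$ satisfies the triangle inequality.

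\section{Rounding the cluster LP}\label{sec:round}

\paragraph{Parameters.}
Set
\[
 \alpha=1.648,\qquad \kappa=\frac2{2-\alpha}=\frac{125}{22},\qquad
 \lambda=\ln\kappa=1.73727\ldots,\qquad r=0.594.
\]

\begin{algorithm}[ht]
\caption{TwoPhaseRounding}\label{alg:round}
\begin{algorithmic}[1]
\Require A feasible cluster-LP solution $z$, with $Z=\sum_Sz_S\le n$
\Ensure A clustering of $V$
\State $W\gets V$; draw $N\sim\operatorname{Poisson}(\lambda Z)$
\For{$i=1,\ldots,N$}\Comment{first phase}
  \State Sample $S$ with probability $z_S/Z$
  \State Output $S\cap W$ if it is nonempty; $W\gets W\setminus S$
\EndFor
\While{$W\ne\emptyset$}\Comment{second phase}
  \State Choose a pivot $a\in W$ uniformly at random
  \If{a fresh coin of bias $2/5$ shows heads}\Comment{ball branch}
    \State $T_a\gets\{v\in W:x_{av}\le r\}$
  \Else\Comment{sample branch}
    \State Sample $S\ni a$ with probability $z_S$, and independently $R$
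           uniformly from $[\frac23-\frac1{25},\frac23]$
    \State $T_a\gets\{v\in W:x_{av}\le\frac13\}\cup\{v\in S\cap W:x_{av}\le R\}$
  \EndIf
  \State Output $T_a$; $W\gets W\setminus T_a$
\EndWhile
\end{algorithmic}
\end{algorithm}

A pair is \emph{decided} by the first output cluster that meets it, and its
disagreement cost is charged at that moment. Since $a\in T_a$, the second phase
has at most $n$ rounds.

\subsection{The budgets and the first phase}

Let $F(x)=2x/(1+x)$. For $x\in[0,1]$, define
\begin{align*}
 \beta^+(x)&=F(x)+\big(\alpha x-F(x)\big)\kappa^{1+x}
            =F(x)\Big[1+\big((\kappa-1)x-1\big)\kappa^x\Big],\\
 \beta^-(x)&=\min\{20(1-x),\,2\}.
\end{align*}
A pair $e\in E^\pm$ has budget $\beta_e=\beta^\pm(x_e)$ per unit weight. Put
$\Phi(W)=\sum_{e\in\binom W2}w_e\beta_e$.

\begin{lemma}[The positive budget]\label{lem:budget}
The function $\beta^+$ is convex and nondecreasing on $[0,1]$, and
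$\beta^+(0)=0$. Moreover:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\beta^+(\frac16)\ge\frac15$,\quad
 $\beta^+(\frac r2)\ge\frac25+\frac35r$,\quad $\beta^+(\frac13)\ge1$,\quad
 $\beta^+(1-r)\ge1.63$,\quad $\beta^+(\frac12)\ge2$;
\item\label{B2} $(\beta^+)'(\frac13)\le10$ and $(\beta^+)'(1-r)\le13$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating twice gives
\[
 \frac{(\beta^+)''(x)}{\kappa^{1+x}}
 =\frac{4(1-\kappa^{-1-x})}{(1+x)^3}
  +2\lambda\Big(\alpha-\frac2{(1+x)^2}\Big)
  +\lambda^2\big(\alpha x-F(x)\big).
\]
The first term is at least $3.29/(1+x)^3$. By the AM--GM inequality,
\[
 \alpha x-F(x)=\alpha(1+x)+\frac2{1+x}-\alpha-2\ge-(\sqrt2-\sqrt\alpha)^2,
\]
so the third term exceeds $-0.06$. For $x\le1/9$, the first term exceeds $2.3$
and the second exceeds $-1.3$. For $x\ge1/9$, the first exceeds $0.4$ and the
second is positive. Hence $\beta^+$ is convex. It is nondecreasing because
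$(\beta^+)'(0)=2+(\alpha-2)\kappa=0$.

The following values, rounded to five decimals, give \ref{B1}. Note that
$\frac25+\frac35r=0.7564$.
\[
\begin{array}{cccccc}
\toprule
x&1/6&r/2=0.297&1/3&1-r=0.406&1/2\\
\midrule
\kappa^x&1.33582&1.67526&1.78441&2.02452&2.38366\\
\beta^+(x)&0.20186&0.75759&1.00018&1.63077&2.79751\\
\bottomrule
\end{array}
\]
The tightest inequality, $\beta^+(1/3)\ge1$, is equivalent to
$125\cdot37^3\ge27\cdot22^4$, that is, $6331625\ge6324912$. For \ref{B2},
convexity bounds each derivative by the slope of the chord to the next point of
the table. These two slopes are below $8.7$ and $12.5$.
\end{proof}

The next lemma is the Poisson calculation of~\cite{AK}, applied to our budgets.

\begin{lemma}[First phase]\label{lem:phase1}
Let $W$ be the set left by the first phase. The expected cost charged during
that phase, plus $\E[\Phi(W)]$, is at most $\alpha\obj(z)$.
\end{lemma}
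\begin{proof}
Fix a pair of length $x$. The sets meeting it have mass $1+x$, so it remains
undecided with probability $Q=e^{-\lambda(1+x)}=\kappa^{-1-x}$. Among those sets,
mass $2x$ contains exactly one endpoint. Given that the pair is decided, it is
therefore separated with probability $F(x)$.

Per unit weight, a positive pair contributes $(1-Q)F(x)+Q\beta^+(x)=\alpha x$. A
negative pair with $y=1-x$ contributes at most $y/(2-y)+Q\beta^-(x)$. This is at
most $\alpha y$ provided that
\[
 G(y):=y\Big(\alpha-\frac1{2-y}\Big)\kappa^{2-y}\ \ge\ \min\{20y,2\}.
\]
For $y\le0.1$ we have $G(y)\ge\kappa^{1.9}y\ge20y$. On $[0.1,1]$ each of the
three factors is log-concave, so $G$ is smallest at an endpoint. There
$G(0.1)\ge2$ and $G(1)=0.648\kappa\ge2$.
\end{proof}

\subsection{The pivot rule and its marginals}

Fix a nonempty set $W$ of unclustered vertices. Probabilities involving $T_a$
are conditional on the pivot being $a$. Let
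$\varphi(s)=\Prb[R\ge s]=\min\{1,25(\frac23-s)_+\}$, and define
\[
 p(s)=\begin{cases}
  1,&0\le s\le\frac13,\\
  1-\frac35s,&\frac13<s\le r,\\
  \frac35(1-s)\varphi(s),&r<s<\frac23,\\
  0,&s\ge\frac23.
 \end{cases}
\]

\begin{lemma}[Inclusion probabilities]\label{lem:p}
For $a,b,c\in W$ and $s\in[0,2]$:
\begin{enumerate}[label=(\roman*)]
\item $\Prb[b\in T_a]=p(x_{ab})$;
\item $\Prb[b,c\in T_a]\ge p(x_{ca}+x_{cb})$;
\item $p(s)\le10(\frac23-s)_+$;
\item $\beta^+(s/2)+p(s)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s>1/3$ we can write $p(s)=\frac25\one[s\le r]+\frac35(1-s)\varphi(s)$. This
gives (i).

For (ii), let $s=x_{ca}+x_{cb}$, so that $x_{ab},x_{ac}\le s$. If $s\le1/3$, both
vertices are always included. Otherwise the ball branch includes both when
$s\le r$. The sample branch includes both when $b,c\in S$ and $R\ge s$, which by
\eqref{eq:triple} has probability at least $(1-s)\varphi(s)$.

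Part (iii) is clear for $s\le1/3$ and for $s\ge2/3$. On $(1/3,r]$ it reads
$9.4s\le17/3$, which holds at $s=r$. On $(r,2/3)$ we have
$p(s)\le15(1-r)(\frac23-s)$, and $15(1-r)<10$.

For (iv), note that $\beta^+(x)/x$ is nondecreasing. The claim is immediate for
$s\le1/3$, and for $s\ge2/3$ it follows from $\beta^+(1/3)\ge1$. In the three
remaining ranges we use \ref{B1} and \ref{B2}.
\begin{itemize}
\item If $\frac13<s\le r$, then
 $\beta^+(s/2)\ge3s\,\beta^+(1/6)\ge\frac35s=1-p(s)$.
\item If $r<s\le\frac23-\frac1{25}$, then
 $\beta^+(s/2)\ge\frac sr(\frac25+\frac35r)\ge\frac25+\frac35s=1-p(s)$.
\item If $\frac23-\frac1{25}<s<\frac23$, then $p(s)\ge5(\frac23-s)$, while the
 tangent at $1/3$ gives $\beta^+(s/2)\ge1-5(\frac23-s)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Charging the second phase to stars}

For $a\in W$ and distinct $b,c\in W$, let $\Delta_a(bc)$ be the expected budget
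released by $bc$ minus its expected charge, per unit weight, when the pivot is
$a$. Let $I$ be the probability that $T_a$ contains at least one of $b,c$, and
$J$ the probability that it contains both. Then
\begin{equation}\label{eq:delta}
 \Delta_a(bc)=\begin{cases}
  \big(\beta^+(x_{bc})-1\big)I+J,&bc\in E^+,\\
  \beta^-(x_{bc})\,I-J,&bc\in E^-.
 \end{cases}
\end{equation}

\begin{lemma}[Star inequality]\label{lem:star}
For all $c\in W$ and $a,b\in W\setminus\{c\}$, possibly with $a=b$,
\[
 \Delta_a(cb)+\Delta_b(ca)\ge0.
\]
\end{lemma}
\begin{proof}
Write $u=x_{ca}$, $v=x_{cb}$ and $t=x_{ab}$. Let $\Delta_1=\Delta_a(cb)$ and
$\Delta_2=\Delta_b(ca)$, with probabilities $I_1,J_1$ and $I_2,J_2$ as in
\eqref{eq:delta}. Lemma~\ref{lem:p}(i) gives
\[
 J_1\le p(t)\le I_2,\qquad J_1\le p(u)\le I_1.
\]
In particular, $I_1=1$ when $u\le1/3$.

\paragraph{Both pairs are positive.}
By symmetry assume $u\le v$. If $u\ge1/3$, both budgets are at least $1$ and
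both terms are nonnegative. Otherwise $I_1=1$. We may assume $\beta^+(u)<1$, for
the same reason, so $(\beta^+(u)-1)I_2\ge\beta^+(u)-1$. With $s=u+v$, convexity
and parts (ii) and (iv) of Lemma~\ref{lem:p} give
\[
 \Delta_1+\Delta_2\ \ge\ \beta^+(u)+\beta^+(v)-2+J_1+J_2
 \ \ge\ 2\big(\beta^+(s/2)-1+p(s)\big)\ \ge\ 0.
\]

\paragraph{Both pairs are negative.}
By symmetry it suffices to treat $\Delta_1<0$. Then $J_1>0$, so $u<2/3$ and
$\beta^-(u)=2$. Hence $\Delta_2\ge I_2\ge J_1\ge-\Delta_1$.

\paragraph{The signs differ.}
By symmetry let $ca$ be positive and $cb$ negative, and put $y=1-v$. Suppose
first that $y\ge1/10$, so that $\Delta_1\ge I_1$. If $u\le1/3$, then
$\Delta_1\ge1$ and $\Delta_2\ge-1$. If $u>1/3$, then $\Delta_2\ge0$.

Now let $y<1/10$. Then $c\notin T_b$, and we have
\[
 \Delta_1=20yI_1-J_1,\qquad \Delta_2=\big(\beta^+(u)-1\big)p(t),\qquad
 u+t+y\ge1,
\]
the last by the triangle inequality. There are three ranges for $u$.

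If $u\le1/3$, then $I_1=1$ and $y\ge(\frac23-t)_+$. By Lemma~\ref{lem:p}(iii),
$\Delta_1+\Delta_2\ge20y-2p(t)\ge0$.

If $u\ge1/2$, then $\beta^+(u)\ge2$, so $\Delta_2\ge p(t)\ge J_1\ge-\Delta_1$.

Finally let $1/3<u<1/2$. Then $\Delta_2\ge0$, $I_1\ge p(u)\ge7/10$, and $t>2/5$.
As $u$ and $t$ both exceed $1/3$, the sample branch at $a$ includes $b$ and $c$
together only if $b,c\in S$. This has probability at most $y$. Thus
$J_1\le\frac25\one[t\le r]+\frac35y$, and
\[
 \Delta_1\ge13y-\tfrac25\one[t\le r].
\]
This settles the case $t>r$. If $t\le r$, then $p(t)\ge p(r)=0.6436$ and
$u\ge1-r-y$. Monotonicity and the tangent at $1-r$ give
$\beta^+(u)\ge1.63-13y$. Therefore
\[
 \Delta_2\ge\big(\beta^+(u)-1\big)p(r)\ge0.63\cdot0.6436-13y\ge\tfrac25-13y,
\]
and again $\Delta_1+\Delta_2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Put $g_c(a,b)=\frac12(w_{ca}+w_{cb}-w_{ab})$. This quantity is symmetric in
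$a,b$, vanishes if $c\in\{a,b\}$, and is nonnegative because $w$ is a
pseudometric. Also $w_{bc}=g_c(a,b)+g_b(a,c)$ for every $a$. Hence
\begin{align*}
 \sum_{a\in W}\ \sum_{bc\in\binom W2}w_{bc}\,\Delta_a(bc)
 &=\sum_{c\in W}\ \sum_{a,b\in W\setminus\{c\}}g_c(a,b)\,\Delta_a(cb)\\
 &=\frac12\sum_{c\in W}\ \sum_{a,b\in W\setminus\{c\}}
      g_c(a,b)\big(\Delta_a(cb)+\Delta_b(ca)\big)\ \ge\ 0,
\end{align*}
by Lemma~\ref{lem:star}. So the expected charge of a round with a uniform pivot
is at most the expected decrease of $\Phi$. By induction on $|W|$, the second
phase started at $W$ has expected cost at most $\Phi(W)$.
Lemma~\ref{lem:phase1} completes the proof.
\end{proof}

\section{Solving the cluster LP}\label{sec:lp}

Theorem~\ref{thm:lp} will follow from an approximate separation algorithm for
the dual.

\begin{theorem}[Approximate separation]\label{thm:sep}
Given $q\in\mathbb Q^V$ and $\eps\in(0,1]$, a deterministic algorithm either
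finds a set $T$ with $q(T)>\cost(T)$ or correctly reports that $q/(1+\eps)$ is
dual feasible. Its running time is $2^{\poly(1/\eps)}$ times a fixed polynomial
in the input length.
\end{theorem}

Write $L(T)=\cost(T)-q(T)$. The algorithm evaluates $L$ on a list of sets,
returns a set with $L<0$ if there is one, and otherwise reports feasibility. The
list includes all singletons, so we may assume $L(\{v\})\ge0$ for every $v$.

Suppose that $q/(1+\eps)$ is infeasible. For the analysis, fix an
inclusion-minimal set $S$ with
\begin{equation}\label{eq:witness}
 L_\eps(S):=L(S)+\eps\cost(S)<0,
\end{equation}
and let $m=|S|\ge2$. We must show that the list contains a set with $L<0$.

\subsection{A minimal violated set and its local scale}

\begin{lemma}[Minimal witness]\label{lem:witness}
If $S=A\uplus B$ with $A,B\ne\emptyset$, then $w^+(A,B)>\frac12w(A,B)$. Moreover,
$d(v)\le\frac4\eps w(v,S)$ for every $v\in S$.
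\end{lemma}
\begin{proof}
We have $L_\eps(A)+L_\eps(B)=L_\eps(S)+(1+\eps)\sigma(A,B)$. By minimality
$L_\eps(A),L_\eps(B)\ge0$, so $(1+\eps)\sigma(A,B)>L_\eps(A)\ge0$. This proves the
first claim. For the second, take $A=\{v\}$ and use
$L_\eps(\{v\})\ge\eps d(v)/2$ and $\sigma(A,B)\le w(v,S)$.
\end{proof}

In particular, $w(S,S)>0$. By Markov's inequality, applied twice, some $o\in S$
satisfies
\begin{equation}\label{eq:center}
 w(o,S)\le\frac{2w(S,S)}m,\qquad w^+(o,V\setminus S)\le\frac{4\cost(S)}m.
\end{equation}
Choose $h$ with $w(S,S)\le hm^2\le2w(S,S)$. We can take $h=2^{-j}w_{uv}$, where
$uv$ is a heaviest pair in $S$ and $j$ is an integer in $[0,2\log_2n]$. The
algorithm tries the polynomially many possibilities for $(m,o,h)$, and we follow
a correct one. Define
\[
 \Lambda=hm^2,\qquad \mu_v=\frac{w_{ov}+h}{hm}>0\quad(v\in V).
\]

\begin{lemma}[Local scale]\label{lem:scale}
\leavevmode
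\begin{enumerate}[label=(\roman*)]
\item $w_{uv}\le\Lambda\mu_u\mu_v$ for all $u,v\in V$, and $\mu(S)\le3$.
\item $\Lambda\mu_v/9\le w(v,S)\le2\Lambda\mu_v$ for all $v\in S$.
\item $w^+(o,S)\ge hm/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Lambda\mu_u\mu_v=(w_{ou}+h)(w_{ov}+h)/h\ge w_{ou}+w_{ov}\ge w_{uv}$. By
\eqref{eq:center}, $w(o,S)\le2hm$, so $\mu(S)=1+w(o,S)/(hm)\le3$.

For (ii), note that $\Lambda\mu_v=mw_{ov}+hm$. The upper bound follows from
$w(v,S)\le mw_{ov}+w(o,S)$. By Proposition~\ref{prop:sets}, both $hm$ and
$w(o,S)$ are at most $2w(S,S)/m\le4w(v,S)$. Hence
$mw_{ov}\le w(v,S)+w(o,S)\le5w(v,S)$, and the lower bound follows.

Taking $v=o$ gives $hm\le4w(o,S)$. Lemma~\ref{lem:witness} with $A=\{o\}$ then
gives (iii).
\end{proof}

\subsection{Constructing a small universe}

Let $V'=\{v\in V:d(v)\le8\Lambda\mu_v/\eps\}$. This set contains $S$ by
Lemmas~\ref{lem:witness} and~\ref{lem:scale}(ii). With $\theta=1/12000$, compute
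\begin{align*}
 U_0&=\{v\in V':ov\in E^+,\ w_{ov}\ge h/16\},\\
 U_{i+1}&=U_i\cup\{v\in V':w^+(v,U_i)\ge\theta\Lambda\mu_v\},
\end{align*}
and set $U=U_{24001}$. We have not optimized these constants.

\begin{lemma}[Metric localization]\label{lem:local}
There is a number $K=\poly(1/\eps)$, depending only on $\eps$, such that
\[
 S\subseteq U,\qquad \mu(U)\le K,\qquad
 \mu(U\setminus S)\le K\cost(S)/\Lambda.
\]
\end{lemma}
\begin{proof}
\emph{Containment.} Positive pairs $ov$ with $v\in S$ and $w_{ov}<h/16$ have
total weight at most $hm/16$. Since $\mu_v\ge w_{ov}/(hm)$,
Lemma~\ref{lem:scale}(iii) gives $\mu(U_0\cap S)\ge1/16$. Fix $i$, and put
$A=U_i\cap S$ and $B=S\setminus U_i$.

Suppose $\mu(B)>1/36$. By Lemma~\ref{lem:witness}, Proposition~\ref{prop:sets}
and Lemma~\ref{lem:scale}(ii),
\[
 w^+(A,B)>\frac16\min\{w(A,S),w(B,S)\}
 \ge\frac\Lambda{54}\min\{\mu(A),\mu(B)\}>\frac\Lambda{2000}.
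\]
The vertices of $B\setminus U_{i+1}$ contribute at most
$\theta\Lambda\mu(S)\le\Lambda/4000$ to $w^+(A,B)$. Every other $v\in B$
contributes at most $2\Lambda\mu_v$. Thus $\mu(B\cap U_{i+1})>1/8000$. As
$\mu(S)\le3$, this happens for fewer than $24000$ values of $i$.

So $\mu(B)\le1/36$ for some $i\le24000$. Each $v\in B$ then satisfies
\[
 w^+(v,A)\ge\tfrac12w(v,S)-w(v,B)
 \ge\Lambda\mu_v\big(\tfrac1{18}-\tfrac1{36}\big)\ge\theta\Lambda\mu_v,
\]
and hence $S\subseteq U_{i+1}$.

\emph{Excess.} Put $\gamma=\cost(S)/\Lambda$ and $e_i=\mu(U_i\setminus S)$. On
$U_0$ we have $\mu_v\le17w_{ov}/(hm)$, so \eqref{eq:center} gives
$e_0\le68\gamma$. Since $U_i\subseteq V'$,
\[
 \theta\Lambda(e_{i+1}-e_i)\le w^+(V\setminus S,U_i)
 \le w^+(V\setminus S,S)+d(U_i\setminus S)
 \le2\gamma\Lambda+\frac8\eps\Lambda e_i.
\]
The number of rounds is constant, so $\mu(U\setminus S)\le\poly(1/\eps)\gamma$.
Finally, Lemma~\ref{lem:witness} gives
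$\cost(S)\le\frac12d(S)+\frac12w(S,S)\le3\Lambda/\eps$. Thus $\gamma\le3/\eps$,
and $\mu(U)\le3+\mu(U\setminus S)\le\poly(1/\eps)$.
\end{proof}

The algorithm discards every guess for which $\mu(U)>K$.

\subsection{Finding a violated set in the universe}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We put $U$ on the list, so we may assume that $X=U\setminus S$ is nonempty. Guess
$\eta$ with $\mu(X)\le\eta\le2\mu(X)$. It suffices to try $\eta=2^j\mu_v$ for
$v\in U$ and integers $0\le j\le\lceil\log_2n\rceil$.

For $\xi\in[0,1]^U$, define
\[
 f(\xi)=L(U)+\sum_{v\in U}c_v\xi_v-\frac12\sum_{u,v\in U}\sigma_{uv}\xi_u\xi_v,
 \qquad c_v=\sigma(v,U)-\tfrac12d(v)+q_v.
\]
If $\xi$ is the indicator of $Y\subseteq U$, then $f(\xi)=L(U\setminus Y)$. Since
$\sigma_{vv}=0$, the function $f$ is multilinear. We can therefore round the
coordinates of any $\xi$ to $0$ or $1$, one at a time, without increasing $f$. It
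is enough to find $\xi$ with $f(\xi)<0$.

Let $M_{uv}=\sigma_{uv}/(\Lambda\sqrt{\mu_u\mu_v})$ for $u,v\in U$, and let
$\hat\xi_v=\sqrt{\mu_v}\,\xi_v$. The quadratic part of $f$ is
$-\frac\Lambda2\hat\xi^\top M\hat\xi$. By Lemma~\ref{lem:scale}(i), the Frobenius
norm of $M$ is at most $\mu(U)\le K$. With $\delta=\eps/(12K)$, the symmetric
matrix $M$ thus has $k\le K^2/\delta^2$ eigenvalues of absolute value above
$\delta$. Let the $k$ rows of $H$ be corresponding orthonormal eigenvectors, each
scaled by its eigenvalue. Then
\begin{equation}\label{eq:H}
 \|H\|\le K+1,\qquad
 \|M\phi\|\le\|H\phi\|+2\delta\|\phi\|\quad\text{for all }\phi\in\mathbb R^U.
\end{equation}
These bounds hold with room to spare: they survive a perturbation of $H$ of
operator norm $\delta$. So $H$ need only be computed to polynomially many bits,
and we may assume that $\xi\mapsto H\hat\xi$ has rational coefficients.

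Let $P=\{\xi\in[0,1]^U:\sum_v\mu_v\xi_v\le\eta\}$. Every $\xi\in P$ has
$\|\hat\xi\|\le\sqrt\eta$, so $H\hat\xi$ lies in the ball of radius
$(K+1)\sqrt\eta$ in $\mathbb R^k$. Cover this ball by $2^{\poly(1/\eps)}$ rational
cubes of diameter at most $\delta\sqrt\eta$. For each cube, use linear
programming to minimize $\sum_vc_v\xi_v$ over those $\xi\in P$ for which
$H\hat\xi$ lies in the cube. If this program is feasible, round its solution and
put the resulting set $U\setminus Y$ on the list.

Let $\zeta\in P$ be the indicator of $X$, and let $\xi$ be the solution for a cube
containing $H\hat\zeta$. Then $\sum_vc_v\xi_v\le\sum_vc_v\zeta_v$, and
\eqref{eq:H} gives $\|M(\hat\xi-\hat\zeta)\|\le5\delta\sqrt\eta$. Hence
\[
 f(\xi)-f(\zeta)
 \le\frac\Lambda2\big|(\hat\xi+\hat\zeta)^\top M(\hat\xi-\hat\zeta)\big|
 \le5\delta\eta\Lambda\le10\delta K\cost(S)\le\eps\cost(S),
\]
where the third inequality uses Lemma~\ref{lem:local}. Since $f(\zeta)=L(S)$,
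inequality \eqref{eq:witness} shows that $f(\xi)<0$. There are polynomially many
guesses, each with $2^{\poly(1/\eps)}$ linear programs, which gives the running
time.
\end{proof}

\subsection{From separation to the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
We use the ellipsoid method~\cite{GLS} in the usual way for configuration LPs;
compare~\cite{GS}. Consider the components of the graph of positive pairs with
nonzero weight. If none contains a negative pair of nonzero weight, they form a
clustering of cost zero, and we return it. Otherwise $\OPT\ge w_{\min}$, the
smallest nonzero weight, and Theorem~\ref{thm:round} gives $\LP\ge w_{\min}/2$.

Let $\eps'=\eps/3$. Maintain a family $\mathcal S$ of sets, initially the
singletons, and let $\nu$ be the optimum of the primal restricted to
$\mathcal S$. Run the ellipsoid method on the dual constraints together with
$q(V)\ge\nu/(1+\eps')$, using Theorem~\ref{thm:sep} with accuracy $\eps'$ as the
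oracle.

If the oracle accepts a vector $q$ satisfying this last constraint, then
$q/(1+\eps')$ is dual feasible. So $\nu\le(1+\eps')^2\LP\le(1+\eps)\LP$, and we
return an optimal solution of the restricted primal. Otherwise the method ends
after polynomially many calls, having found dual constraints that are jointly
inconsistent with $q(V)\ge\nu/(1+\eps')$. Add their sets to $\mathcal S$. By
duality, $\nu$ drops by a factor of at least $1+\eps'$, and we repeat. Since $\nu$
starts at no more than $w(V,V)$ and stays at least $w_{\min}/2$, there are
$\ell^{O(1)}/\eps$ repetitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $z$ with $\obj(z)\le(1+\eps/4)\LP$. If $\LP=0$, the rounding has cost
zero. Otherwise Theorem~\ref{thm:round} and Markov's inequality show that one run
of Algorithm~\ref{alg:round} has cost at most $(1.648+\eps)\LP$ with probability
$\Omega(\eps)$. This remains true if we truncate $N$ and discretize the random
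choices, with total variation error a small multiple of $\eps$, so that each run
takes polynomial time. Return the best of $O(\eps^{-1}\log n)$ independent runs.
The choice $\eps=0.002$ gives the factor $1.65$.
\end{proof}

\section{A limit of budget analyses}\label{sec:limit}

In the unweighted case, budget arguments reach the integrality gap
$4/3$~\cite{AK}. The following example shows how pseudometric weights differ.

\begin{proposition}[A bipartite cycle]\label{prop:cycle}
There is a complete bipartite instance with an optimal cluster-LP solution in
which all positive pairs have length $1/3$ and all negative pairs of nonzero
weight have length $1$. Whichever set $T$ is output first, the cost charged is at
least $3/2$ times the LP cost of the pairs that $T$ decides.
\end{proposition}
\begin{proof}
Place an even number $n\ge8$ of vertices on a cycle. Let $w_{uv}=1$ if $u$ and $v$
have opposite parity, and $w_{uv}=0$ otherwise. The positive pairs are the edges
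of the cycle. Give mass $1/3$ to every arc of three vertices. The lengths are as
stated, and $\obj(z)=n/3$.

A maximal arc of $k$ vertices in a set $T\ne V$ meets $k+1$ positive pairs, two of
which leave $T$. It contains at least $(k-3)_+$ negative pairs of weight one. The
arc therefore contributes at least $2+(k-3)_+\ge\frac32\cdot\frac{k+1}3$ to the
charge, and at least $1+(k-3)_+\ge k/3$ to $\cost(T)$. For $T=V$, the charge and
the cost are both at least $n$. The bound on the charge is the second assertion.
The bound on the cost shows that $q\equiv1/3$ is dual feasible, so $z$ is optimal.
\end{proof}

Consider budgets that depend only on sign and length, that vanish on negative
pairs of length $1$, and that must cover the expected charge of every round. By
the proposition, they give at least $1/2$ to a positive pair of length $1/3$. The
first phase also charges $F(1/3)=1/2$ when it decides such a pair. No choice of
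pivot rule and of $\lambda$ can therefore certify a factor below $3/2$ by the
accounting of Section~\ref{sec:round}.

\section*{Discussion}

The natural goal is a rounding at factor $4/3$ for all pseudometric weights,
which would match the lower bound of~\cite{Cao}. We have neither proved nor
refuted this. Proposition~\ref{prop:cycle} is not an integrality gap, since the
cycle is clustered at cost $n/3$ when $3$ divides $n$. It shows only that a proof
below $3/2$ needs a different accounting, for example one that treats several
clusters at once. Whether $3/2$ itself can be reached is also open.

The exponent of the input length in our running time does not depend on $\eps$.
The polynomial in $1/\eps$, however, has very large degree because of the number
of closure rounds in Lemma~\ref{lem:local}, and the LP solver is not practical.

\begin{thebibliography}{99}
\footnotesize
\bibitem{ACN} N.~Ailon, M.~Charikar, and A.~Newman. Aggregating inconsistent
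information: ranking and clustering. \emph{J. ACM} 55(5), 2008.
\bibitem{AK} S.~Azizeddin and E.~Kipouridis. Correlation clustering beyond the
integrality gap of the cluster LP. arXiv:2612.40007.
\bibitem{BBC} N.~Bansal, A.~Blum, and S.~Chawla. Correlation clustering.
\emph{Machine Learning} 56, 2004.
\bibitem{Cao} N.~Cao, V.~Cohen-Addad, E.~Lee, S.~Li, A.~Newman, and L.~Vogl.
Understanding the cluster LP for correlation clustering. STOC 2024;
arXiv:2404.17509.
\bibitem{CG} M.~Charikar and R.~Gao. Improved approximations for ultrametric
violation distance. SODA 2024.
\bibitem{CMSY} S.~Chawla, K.~Makarychev, T.~Schramm, and G.~Yaroslavtsev. Near
optimal LP rounding algorithm for correlation clustering on complete and
complete $k$-partite graphs. STOC 2015; arXiv:1412.0681.
\bibitem{FLL25} C.~Fan, D.~Lee, and E.~Lee. Improved approximation algorithms for
chromatic and pseudometric-weighted correlation clustering. NeurIPS 2025.
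\bibitem{FLL26} C.~Fan, D.~Lee, and E.~Lee. Pseudometric-weighted correlation
clustering via spectral preclustering. arXiv:2609.17403.
\bibitem{dlVK} W.~Fernandez de la Vega and C.~Kenyon. A randomized approximation
scheme for metric MAX-CUT. \emph{J. Comput. Syst. Sci.} 63(4), 2001.
\bibitem{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and
applications. \emph{Combinatorica} 19(2), 1999.
\bibitem{GS} D.~Garc\'{\i}a-Soriano and A.~Schohn. Approximate dual separation for
the cluster LP: a $1.387$-approximation for correlation clustering.
arXiv:2607.27829.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric
Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for
classification problems with pairwise relationships: metric labeling and Markov
random fields. \emph{J. ACM} 49(5), 2002.
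\bibitem{Kolla} A.~Kolla. Spectral algorithms for unique games.
\emph{Computational Complexity} 20(2), 2011.
\end{thebibliography}

\end{document}
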